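\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal R}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lw}{\mathrm{low}}

\title{Yang--Baxter Relation Planar Algebras:\\
Consistency, Reconstruction, and a Sharp Crossing Bound}
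\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the consistency problem for Yang--Baxter skein relations.
Consider any set of $2$-box generators over a commutative ring, with
relations that remove monogons and bigons and flip triangles up to terms
with fewer crossings. We prove that the relations define a partition
function as soon as they do so on closed diagrams with at most twelve
crossings. We assume neither that the triangle relation is invertible nor
that the box spaces have a particular basis.

For $\ell$ generators, this gives an explicit system of $O(\ell^{12})$
polynomial equations of bounded degree, whose solutions produce all
nondegenerate Yang--Baxter relation planar algebras with $\ell$-dimensional
$2$-box space. In particular, consistency can be decided with polynomially
many ring operations. The number twelve is optimal: we construct relations
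that are consistent up to eleven crossings and fail on an arrangement of
four circles.
\end{abstract}

\tableofcontents

% ============================================================
\section{Introduction}

Since Jones introduced the index \cite{JonesIndex}, subfactors have been
studied largely through their standard invariants. His planar algebras
\cite{JonesPA} make it possible to present such an invariant by generators
and skein relations. Three things must be proved about a presentation. The
relations must evaluate every closed diagram, all evaluations of a diagram
must agree, and the resulting trace must be positive. These are the problems
of \emph{evaluation}, \emph{consistency}, and \emph{positivity}; see
\cite[Section~1.3]{LiuYBR}.

For $2$-box generators, three successively larger classes of relations have
been studied. Landau's exchange relations \cite{Landau} account for the first
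classifications of Bisch and Jones \cite{BJ1,BJ2}. Triangle relations
\cite{LiLiu} express a triangular face by diagrams with fewer vertices, and
include the examples of Bisch, Jones, and Liu \cite{BJL}. Liu's Yang--Baxter
relations (YBR) \cite{LiuYBR} only ask that a triangle be a linear combination
of the triangles obtained from it by a third Reidemeister move. Liu solved
the evaluation problem for this class and classified its singly generated
subfactor planar algebras. They consist of the Bisch--Jones and
Birman--Murakami--Wenzl planar algebras and a new sequence. The same
relations occur as the star--triangle identities of exactly triply regular
association schemes \cite{Jaeger,ChanMartin}.

Consistency is an infinite system of equations in the coefficients of the
relations. Lu and Liu \cite{LuLiu} reduced it to an explicit finite system
for exchange relations, and Li and Liu \cite{LiLiu} did so for triangle
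relations. Both reductions led to classifications with several generators.
For Yang--Baxter relations the evaluation algorithm is global. Liu points out
the cost of this for consistency \cite[Section~4]{LiuYBR}, and gives a
separate proof for his new family. When the number of generators is fixed,
finitely many equations suffice by the Hilbert basis theorem, but this does
not say which ones. To our knowledge, no bound on the size of the necessary
diagrams, and no decision procedure, was known for general Yang--Baxter
relations.

We show that diagrams with at most twelve crossings suffice, for any number
of generators and any coefficient ring, and that eleven do not.

The first difficulty is that a closed diagram may have no face at which a
relation lowers the number of crossings. One has to choose a region bounded
by at most two arcs, called a \emph{lune}, and empty it by triangle flips, as
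in Steinitz's argument for polyhedra \cite{Steinitz}. Lunes can be arbitrarily
large and can overlap in infinitely many ways, so there is no finite list of
overlaps to check. The second difficulty is that a flip need not be invertible
on labels. Some combinations of labelled triangles may reduce while others do
not, so a sequence of flips cannot simply be run backwards.

We attach a value to each minimal lune and follow this value through an
arbitrary flip, changing the lune when necessary. Each comparison is
reduced, by moves away from the faces concerned, to a configuration with at
most six crossings and eight outgoing edges. In a diagram with more than
twelve crossings, the complement of such a configuration contains another
lune, which serves as an intermediary. Comparing two overlapping reductions
through a third one in their complement is a technique from the consistency
proof for triangle relations \cite[Section~3.1]{LiLiu}. There the three
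reductions are single faces.

Other related results are diamond lemmas in the tradition of Newman and
Bergman \cite{Newman,Bergman}. Confluence of size-reducing graph relations was
used by Kuperberg \cite{Kuperberg} and developed by Sikora and Westbury
\cite{SW}; see also \cite{Hagemeyer}. Elias \cite{Elias} treats Hecke-type
categories, which have braid relations but no cups or caps. Barbier and
Schelstraete \cite{BS} give a finite criterion for categories of affine Brauer
type. These have one crossing generator, and the leading coefficient of the
braid relation is an invertible scalar. The last two criteria decide whether a
prescribed set of diagrams is a basis. Ours decides whether the relations are
consistent at all, including the cases in which they force further linear
dependences. It does not supply a basis.

\subsection{Finite consistency and reconstruction}

A \emph{Yang--Baxter skein theory} assigns a scalar to a circle, expresses
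each labelled monogon and bigon by diagrams with fewer crossings, and
expresses each labelled triangle by flipped triangles and diagrams with fewer
crossings. It may contain further relations. It is \emph{$n$-consistent} if
some linear functional on closed diagrams with at most $n$ crossings takes the
value $1$ on the empty diagram and respects every application of a relation
among these diagrams. Precise definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:intro-main}
Let $\R$ be a Yang--Baxter skein theory over a commutative ring, all of whose
relations have at most six crossings and at most eight boundary points. Then
\[
\R\text{ is consistent}
\quad\Longleftrightarrow\quad
\R\text{ is $12$-consistent}.
\]
\end{theorem}

This is a case of Theorem~\ref{thm:main}, which also allows larger additional
relations. Its algebraic form, proved in Corollary~\ref{cor:complexity} and
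Theorem~\ref{thm:reconstruction}, is as follows.

\begin{theorem}
For $\ell$ generators, the consistency of monogon, bigon, and triangle
relations is equivalent to an explicit system of $O(\ell^{12})$ integer
polynomial equations in their coefficients, of degree bounded independently
of $\ell$. The system can be checked with $O(\ell^{15})$ ring operations. Over
a field, every solution with nonzero circle value defines a nondegenerate YBR
planar algebra, and every nondegenerate YBR planar algebra with
$\dim P_{2,+}=\ell$ is obtained in this way.
\end{theorem}

Positivity is a separate problem, which we do not address.

\subsection{Sharpness}

Four arcs that cross pairwise admit a cycle of eight flips, the cycle
underlying Zamolodchikov's tetrahedron equation \cite{Zamolodchikov}. Closing
the four arcs with their mirror image gives a diagram with twelve crossings.
Theorem~\ref{thm:sharp} shows that the condition imposed by this diagram is
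independent of all smaller ones.

\begin{theorem}
There is a Yang--Baxter skein theory over $\mathbb Q$, with finitely many
generators and with relations of at most three crossings and six boundary
points, that is $11$-consistent but not $12$-consistent.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the diagrammatic setting and proves the
geometric facts about lunes. Section~\ref{sec:consistency} proves the crossing
bound. Section~\ref{sec:equations} derives the polynomial system and the
reconstruction theorem. Section~\ref{sec:sharp} constructs the example.

% ============================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Diagrams and local relations}

Fix a nonzero commutative ring $\Bbbk$, a scalar $\delta\in\Bbbk$, and a set
$L$ of labels, possibly infinite.

A \emph{closed shadow} is a finite union of immersed closed curves in the
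sphere whose only singularities are transverse double points, called
\emph{crossings}. An \emph{$m$-box shadow} is defined in the same way in a
disc, and has in addition $m$ arcs ending on the boundary. The immersed curves
are the \emph{strands}, so a strand goes straight through each crossing. The
crossings cut the strands into \emph{edges}. The \emph{faces} are the closures
of the complementary regions.

A \emph{labelling} of a shadow consists of a checkerboard shading and, at each
crossing, an element of $L$ and a distinguished unshaded quadrant. A
\emph{diagram} is a labelled shadow up to isotopy fixing the boundary.

An \emph{empty circle} is a closed strand bounding a disc whose interior misses
the shadow. We always erase empty circles, multiplying by $\delta$ for each,
and we identify the two shadings of the empty closed diagram $\varnothing$.
Unless stated otherwise, shadows have no empty circles. Let $V$ be the free
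$\Bbbk$-module on closed diagrams, and let $V_n$ be the span of those with at
most $n$ crossings.

A \emph{local relation} $r$ is a finite linear combination of $m$-box diagrams
with the same shaded boundary. We write $m=m(r)$, and $\deg r$ for the largest
number of crossings in a term. Gluing a compatible $m$-box diagram $B$ into the
complementary disc gives an \emph{instance} $\langle r,B\rangle\in V$. Its
\emph{degree} is $\deg r$ plus the number of crossings of $B$.

\subsection{Yang--Baxter skein theories}

A \emph{polygon} of a shadow $D$ is an embedded closed disc $R$, with
$\partial R\subset D$, that covers one or two quadrants at each crossing on
$\partial R$. The crossings where it covers one quadrant are its
\emph{corners}. They cut $\partial R$ into \emph{sides}. An \emph{open side} is
a side without its corners. A \emph{lune} is a polygon with at most two
corners. A \emph{monogon} has one corner and a \emph{bigon} has two.

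A \emph{small face} is a face that is a polygon with one, two, or three
corners. We call it a \emph{sink} in the first two cases and a \emph{triangle}
in the third. Thus sinks and triangles are always faces, while lunes need not
be. A small disc around a small face with $m$ corners contains an $m$-box
shadow.

The \emph{flip} of a triangle $\Delta$ moves one of its three strands across
the opposite corner, inside such a disc. We write $D^\Delta$ for the new shadow
and $\Delta^*$ for the new triangle. The faces of $D$ and $D^\Delta$ are in
natural bijection, with $\Delta$ corresponding to $\Delta^*$.

\begin{definition}\label{def:theory}
A \emph{Yang--Baxter skein theory} is a set $\R$ of local relations that
contains, for every labelled small face $x$, at least one relation
\begin{equation}\label{eq:rule}
x=x^{\tp}+x^{\lw}.
\end{equation}
Here $x^{\lw}$ is a linear combination of diagrams with fewer crossings than
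$x$. For a triangle, $x^{\tp}$ is a linear combination of labellings of the
flipped triangle. For a sink, $x^{\tp}=0$.
\end{definition}

Triangles of both shadings are included. The map $x\mapsto x^{\tp}$ is
arbitrary; it is zero for the triangle relations of \cite{LiLiu}.

\begin{definition}
The theory $\R$ is \emph{$n$-consistent} if there is a linear map
$Z:V_n\to\Bbbk$ with $Z(\varnothing)=1$ that vanishes on all instances of
degree at most $n$. It is \emph{consistent} if there is a linear map
$Z:V\to\Bbbk$ with $Z(\varnothing)=1$ that vanishes on all instances. Such a
map is a \emph{partition function}.
\end{definition}

\subsection{Lunes and sweeps}

A bigon is \emph{clean} if the shadow in its interior consists of simple arcs,
called \emph{chords}, such that each chord joins the two sides and any two
chords cross at most once. It is \emph{thin} if, moreover, no two chords cross.
A monogon is \emph{clean} if it is a face. The \emph{size} of a lune is the
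number of faces it contains. The sinks are the clean lunes of size one.

The next two lemmas are essentially due to Steinitz \cite{Steinitz}; see also
\cite{ChangErickson}. We prove the precise forms that we need.

\begin{lemma}\label{lem:lunes}
\leavevmode
\begin{enumerate}
\item An $m$-box shadow without lunes consists of $m$ simple arcs, any two of
which cross at most once. In particular, it has at most $\binom m2$ crossings.
Every nonempty closed shadow has a lune.
\item Every lune contains a clean lune.
\item If $\La\subset R$ are lunes and $\La$ contains a corner of $R$, then
$\La=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A simple closed strand bounds a lune. Suppose that a strand crosses itself.
Start at an endpoint or, if the strand is closed, at a point that is not a
crossing and can be joined to the boundary without meeting the strand again.
Follow the strand until it first revisits a point. The initial segment lies
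outside the resulting loop, so the loop bounds a monogon. Finally, suppose that
two simple arcs cross at least twice. A segment of the second arc between
consecutive crossings lies in one of the half-discs cut out by the first, and
cuts a bigon from it. For a closed shadow, remove a small disc from a face and
take $m=0$.

(ii) Take a lune $\La$ of least size inside the given one. By (i), its interior
contains only simple arcs that cross pairwise at most once. An arc with both
ends on one side would cut off a smaller bigon. Hence $\La$ is a clean bigon
or a face, and it has a corner because there are no empty circles.

(iii) The given corner is also a corner of $\La$, and $\partial\La$ leaves it
along $\partial R$ in both directions. Each branch stays in $\partial R$ until
it reaches a corner of $\La$. As $\La$ has at most two corners, these branches
cover $\partial\La$. So $\partial\La=\partial R$.
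\end{proof}

Let $\La$ be a clean bigon. A triangle in $\La$ is \emph{interior} if it misses
$\partial\La$. It is a \emph{side triangle} if one edge lies in an open side
and the opposite corner, its \emph{apex}, lies in the interior of $\La$. It is
a \emph{corner triangle} if it is cut off at a corner of $\La$ by a chord that
crosses no other chord. Side triangles and corner triangles are called
\emph{shrinking}; see Figure~\ref{fig:lune}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.85,line width=.6pt]
\draw[domain=-.5:6.5,smooth] plot (\x,{.15*\x*(6-\x)});
\draw[domain=-.5:6.5,smooth] plot (\x,{-.15*\x*(6-\x)});
\draw (1.3,1.3)--(1.3,-1.3);
\draw (2.3,1.7)--(4.3,-1.7) (4.3,1.7)--(2.3,-1.7);
\node at (.85,0) {$\Delta_1$};
\node at (3.3,.88) {$\Delta_2$};
\node at (3.3,-.88) {$\Delta_3$};
\node at (0,.45) {$v$};
\node at (6,.45) {$w$};
\node at (5,1.08) {$a$};
\node at (5,-1.12) {$b$};
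\end{tikzpicture}
\caption{A clean bigon with corners $v,w$, sides $a,b$, a corner triangle
$\Delta_1$, and side triangles $\Delta_2,\Delta_3$.}
\label{fig:lune}
\end{figure}

\begin{lemma}\label{lem:shrink}
Let $\La$ be a clean bigon that is not a sink.
\begin{enumerate}
\item $\La$ contains no sink, and every triangle in $\La$ is interior or
shrinking.
\item If $\La$ is thin, it has a corner triangle at each corner. Otherwise it
has a side triangle on each side.
\item Flipping a triangle $\Delta\subset\La$ turns $\La$ into a clean bigon
$\La^\Delta$. It has the same faces as $\La$ if $\Delta$ is interior, and it
loses exactly the face $\Delta$ if $\Delta$ is shrinking.
\item If two shrinking triangles meet or coincide, then some shrinking triangle
is disjoint from both, unless $\La$ has exactly one chord, or exactly two
chords and these cross.
\end{enumerate}
\end{lemma}

\begin{proof}
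(i) In a small disc around $\La$ all strands are simple, and only the two
containing the sides cross twice. So $\La$ contains no other lune. A triangle
in $\La$ that meets $\partial\La$ has an edge in $\partial\La$. If it contains
a corner of $\La$, then its third edge is a whole chord. Otherwise its other
two edges lie on distinct chords, which meet in the interior.

(ii) The thin case is clear. Otherwise fix a side $a$. For a chord $c$ that
crosses some chord, let $c'$ be the first one that it crosses, starting from
$a$. Let $T(c)$ be the polygon bounded by $a,c,c'$, and choose $c$ so that
$T(c)$ is minimal under inclusion. Suppose that another chord $d$ meets $T(c)$.
It cannot cross the side on $c$, and it crosses $c'$ at most once. So it starts
on the side of $T(c)$ in $a$ and leaves through $c'$. The first chord crossed
by $d$ is $c'$ or another chord of the same kind. Hence $T(d)\subsetneq T(c)$,
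a contradiction. Thus $T(c)$ is a side triangle.

(iii) Perform the flip by moving a chord inside $\La$, by pushing a side across
the apex, or by pushing a chord across the corner, respectively.

(iv) By (ii) there are at least two shrinking triangles, so it suffices to
treat two distinct ones that meet. Distinct side triangles on one side are
disjoint, because a chord has only one first crossing. A side triangle is
disjoint from a corner triangle, because they use different chords. Two corner
triangles meet only if there is a single chord. There remain two side triangles
on opposite sides with a common apex. The two chords through this apex are
adjacent and cross no other chord. Suppose that there are further chords. If
two of them cross, apply (ii) to the further chords alone. The resulting side
triangle is a face of $\La$, since the first two chords cannot enter it. If no
two of them cross, one of them is outermost and cuts off a corner triangle.
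\end{proof}

A \emph{sweep} of a clean lune flips shrinking triangles until the lune is a
sink, and then applies \eqref{eq:rule} at that sink. We perform flips as in the
proof of (iii). The lune then never grows as a set, and a sweep takes place in
an arbitrarily small neighbourhood of it. By (ii), a clean bigon can be made
thin using only side triangles on a prescribed side, and can then be emptied
using only a prescribed corner. In particular, \emph{for each corner $w$ there
is a sweep in which no flipped triangle contains $w$}.

Applying \eqref{eq:rule} along a sweep expresses a diagram by diagrams with
fewer crossings. Hence every diagram reduces to a linear combination of
diagrams without lunes, and the number of crossings never increases. This is
Liu's evaluation theorem \cite[Theorem~3.4]{LiuYBR}. It shows that the map $Z$
in the definition of $n$-consistency is unique when it exists.

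\subsection{Faces and lunes adjacent to a lune}

\begin{lemma}\label{lem:contact}
Let $\La$ be a clean bigon and $H$ a small face not contained in it. Each
component of $H\cap\La$ is an edge of $\partial\La$, or a corner of $\La$ at
which $H$ and $\La$ cover opposite quadrants. If there is more than one
component, then there is a clean lune $\La'$ such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\La'$ is disjoint from $H$, and $\La'\cap\La$ is contained in an open
side of $\La$; or
\item $\La'$ is a sink, and $\La'\cap\La$ is an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
At a crossing of $H\cap\La$, the face $H$ covers one quadrant outside $\La$.
Such a quadrant is bounded by exactly one edge of $\partial\La$, unless it is
opposite to $\La$ at a corner. This proves the first statement.

Suppose that there are several components. Since $H$ has at most three corners,
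they are either the two corners $v,x$ of $\La$, or a corner $v$ and an edge in a
side $\sigma$. In the second case, let $x$ be the end of that edge nearer to
$v$ along $\sigma$. In both cases the complement of $H\cup\La$ consists of two
discs, and one of them is bounded by an edge $e$ of $H$ from $v$ to $x$ and an
arc of a side of $\La$. Its closure $R$ covers one quadrant at $v$ and one at
$x$. So $R$ is a bigon, $R\cap H=e$, and $R\cap\La$ is its other side.

If $R$ is clean, then it has no chords, since the side $e$ is a single edge.
This gives (b). Otherwise a clean lune in $R$ misses $v$ and $x$, by
Lemma~\ref{lem:lunes}(iii). It therefore misses $e$, which gives (a).
\end{proof}

\begin{lemma}\label{lem:partner}
For every clean bigon $\La$ there is a clean lune $\La'$ such that one of the
following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\La\cap\La'$ is contained in an open side of $\La$;
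\item $\La\cap\La'$ is a corner of $\La$;
\item $\La'$ is a bigon, and $\La\cap\La'$ is a side of $\La'$ that lies in a
side of $\La$ and ends at a corner of $\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a lune $R$, not necessarily clean, that is disjoint from
$\La$, or meets it only at a common corner, or satisfies (c). Indeed, by
Lemma~\ref{lem:lunes}(iii), a clean lune in $R$ equals $R$ or satisfies (a).

Let $v,w$ be the corners of $\La$ and $a,b$ its sides. Continue $a$ beyond $v$
until it first revisits a point or reaches $\partial\La$, and call this path
$A$. If it revisits a point, possibly $v$, then the loop bounds a monogon
meeting $\La$ at most in $v$, and we are done. Otherwise continue $b$ beyond
$v$ until it first meets itself, $A$, or $\partial\La$, and call this path $B$.
If $B$ meets itself, we get a monogon disjoint from $\La$. If it meets $A$ away
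from $\partial\La$, we get a bigon meeting $\La$ only at the corner $v$.

In the remaining case, $A$ and $B$ are noncrossing arcs outside $\La$ that end
on $\partial\La$. List the other outward rays of $\partial\La$ in order,
starting next to $A$. The first group consists of the rays on the open side
$b$, followed by the continuation of $a$ at $w$. The second group consists of
the continuation of $b$ at $w$, followed by the rays on the open side $a$. By
planarity, $A$ ends on an earlier ray than $B$. So $A$ ends in the first group,
or $B$ ends in the second. In the first case $A$ and an initial segment of $b$
bound a bigon satisfying (c). The second case is symmetric.
\end{proof}

% ============================================================
\section{Consistency of global skein reductions}\label{sec:consistency}

\begin{theorem}\label{thm:main}
Let $\R$ be a Yang--Baxter skein theory, and let $N\ge12$ be an integer such
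that
\begin{equation}\label{eq:N}
\deg r+\binom{m(r)}2\le N\qquad\text{for all }r\in\R.
\end{equation}
If $\R$ is $N$-consistent, then it is consistent.
\end{theorem}

The proof is by induction on the number of crossings. Throughout this section
we fix $n>N$ and a map $Z:V_{n-1}\to\Bbbk$ witnessing $(n-1)$-consistency. All
closed shadows denoted by $D$ have exactly $n$ crossings. In particular,
$n\ge13$.

\subsection{Paths and disjoint moves}

Let $F(D)$ be the set of $\Bbbk$-valued functions on the labellings of $D$,
extended linearly. A \emph{move} at a small face is a choice of one relation
\eqref{eq:rule} for each labelling of a small disc around that face. It assigns
linear combinations $x^{\tp}$ and $x^{\lw}$ to each labelling $x$ of $D$. A
move at a sink $H$ defines an element $\eps_H\in F(D)$, and a move at a
triangle $\Delta$ defines a map $\tau_\Delta:F(D^\Delta)\to F(D)$, by
\[
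\eps_H(x)=Z(x^{\lw}),
\qquad
(\tau_\Delta f)(x)=f(x^{\tp})+Z(x^{\lw}).
\]
We suppress the choice of move from the notation. Every statement below is
asserted for all choices, with the convention that a move occurring on both
sides of an equation is the same move.

A \emph{path} $\pi$ from $D$ consists of successive flips
$\Delta_1,\dots,\Delta_s$, where $s\ge0$, followed by a move at a sink $H$. Its
\emph{value} is
\[
z_\pi=\tau_{\Delta_1}\cdots\tau_{\Delta_s}\eps_H\in F(D).
\]
Thus $z_\pi(x)$ is obtained by reducing $x$ into $V_{n-1}$ along $\pi$ and
applying $Z$. Sweeps are paths. We will prove that all paths from $D$ have the
same value.

\begin{lemma}\label{lem:disjoint}
Let $\Delta,\Delta'$ denote triangles and $H,H'$ sinks. Whenever the two faces
involved are disjoint,
\[
\tau_\Delta\tau_{\Delta'}=\tau_{\Delta'}\tau_\Delta,
\qquad
\tau_\Delta\eps_H=\eps_H,
\qquad
\eps_H=\eps_{H'}.
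\]
Consequently, if $\pi$ is a sweep of a clean lune $\La$, then
\begin{equation}\label{eq:away}
z_\pi=\tau_\Delta z_\pi,
\qquad
z_\pi=\eps_H
\end{equation}
for all triangles $\Delta$ and sinks $H$ disjoint from $\La$. Every path whose
moves are disjoint from $\La$ has the value $z_\pi$.
\end{lemma}

\begin{proof}
Write a labelling as $(x,y)$, where $x$ and $y$ are its parts near the two
faces; the rest is unchanged. Applying the move at $x$ first and then the move
at $y$ gives
\[
f(x^{\tp},y^{\tp})+Z(x^{\tp},y^{\lw})+Z(x^{\lw},y),
\]
where the first term is absent if one face is a sink. By $(n-1)$-consistency,
the last term equals $Z(x^{\lw},y^{\tp})+Z(x^{\lw},y^{\lw})$. The resulting
expression is symmetric in the two faces, which proves the three identities.
Applying them along the sweep gives \eqref{eq:away}. The last statement follows
by applying \eqref{eq:away} along the path.
\end{proof}

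The next lemma is the only place where we use $n\ge13$.

\begin{lemma}\label{lem:shield}
Let $Q$ be a connected union of polygonal faces of $D$, containing $c$ crossings
and $e$ edges. If $c\le6$ and $4c-2e\le8$, then some clean lune is disjoint from
$Q$. This applies when $Q$ is the union of a sink and a small face that meets
it. Moreover, all moves at sinks of $D$ have the same value $\eps_H$.
\end{lemma}

\begin{proof}
The complement of a regular neighbourhood of $Q$ is a disjoint union of discs.
They contain $m_i$-box shadows with $\sum_i2m_i=4c-2e\le8$. If none of them
contained a lune, Lemma~\ref{lem:lunes}(i) would give
\[
n\le c+\sum_i\binom{m_i}2\le6+\binom42=12.
\]
So one of them contains a lune, and hence a clean lune.

The union of a sink and a small face that meets it has $c\le4$. Its edges form a
connected graph with a cycle, so $e\ge c$ and $4c-2e\le8$. Finally, disjoint
sinks have the same value by Lemma~\ref{lem:disjoint}. If two sinks meet or
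coincide, apply \eqref{eq:away} to a clean lune disjoint from their union.
\end{proof}

\subsection{The value of a clean lune}

\begin{lemma}\label{lem:corner}
Let $\La,\La'$ be clean lunes that meet at most in a corner $w$ of $\La$. Let
$\pi,\pi'$ be sweeps of $\La,\La'$ in which no flipped triangle contains $w$.
Then $z_\pi=z_{\pi'}$.
\end{lemma}

Such sweeps exist, because $w$ is a corner of $\La'$ if it lies in $\La'$.

\begin{proof}
Let $\tau,\tau'$ be the composites of the maps given by the flips of
$\pi,\pi'$, and let $H,H'$ be the final sinks. At every stage, the triangles
flipped in one lune are disjoint from the other lune. Lemma~\ref{lem:disjoint}
therefore gives
\[
z_\pi=\tau\eps_H=\tau\tau'\eps_H,
\qquad
z_{\pi'}=\tau'\eps_{H'}=\tau'\tau\eps_{H'},
\qquad
\tau\tau'=\tau'\tau.
\]
After both sequences of flips, $\eps_H=\eps_{H'}$ by Lemma~\ref{lem:shield}.
\end{proof}

\begin{proposition}\label{prop:value}
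All sweeps of a clean lune $\La$ have the same value, denoted by $z(\La)$.
\end{proposition}

\begin{proof}
We induct on the size of $\La$, for all $D$ at once. Size one is covered by
Lemma~\ref{lem:shield}. Otherwise, a sweep that starts at a shrinking triangle
$\Delta$ has the value $\tau_\Delta z(\La^\Delta)$. Consider two first moves, at
$\Delta$ and $\Delta'$. If these triangles are disjoint, each is still shrinking
after the other has been flipped, and
\[
\tau_\Delta z(\La^\Delta)
=\tau_\Delta\tau_{\Delta'}z(\La^{\Delta\Delta'})
=\tau_{\Delta'}\tau_\Delta z(\La^{\Delta\Delta'})
=\tau_{\Delta'}z(\La^{\Delta'}).
\]
If they meet or coincide, we compare both with a shrinking triangle disjoint
from them. By Lemma~\ref{lem:shrink}(iv), only two cases remain.

Suppose that $\La$ has one chord. Lemma~\ref{lem:shield} applies to $Q=\La$,
with $c=4$ and $e=5$. So there is a clean lune disjoint from $\La$, and all
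sweeps of $\La$ agree by Lemma~\ref{lem:disjoint}.

Suppose that $\La$ has two chords and that they cross. Let $w$ be a corner, and
let $Q$ be the union of the three faces of $\La$ not containing $w$. Then $c=6$
and $e=8$. A clean lune $\La'$ disjoint from $Q$ meets $\La$ at most in $w$.
Fix a sweep $\pi'$ of $\La'$ as in Lemma~\ref{lem:corner}. The first move of any
sweep of $\La$ is at a side triangle. By induction we may continue as we like
without changing the value, so we push both chords across the corner other than
$w$. Lemma~\ref{lem:corner} shows that the value is $z_{\pi'}$.
\end{proof}

By definition,
\begin{equation}\label{eq:shrink}
z(\La)=\tau_\Delta z(\La^\Delta)
\qquad\text{for every shrinking triangle }\Delta\subset\La.
\end{equation}
We will repeatedly use the following observation. To prove $f=g$ in $F(D)$, it
suffices to write $f=\tau_\Delta f'$ and $g=\tau_\Delta g'$ and to prove $f'=g'$
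in $F(D^\Delta)$. This does not require $\tau_\Delta$ to be invertible.

\subsection{Comparison of adjacent lunes}

For a small face $H$, call $f\in F(D)$ \emph{compatible with $H$} if
\[
f=\eps_H\quad\text{when $H$ is a sink},
\qquad
f=\tau_H\tau_{H^*}f\quad\text{when $H$ is a triangle}.
\]
By Lemma~\ref{lem:disjoint}, the value of a clean lune disjoint from $H$ is
compatible with $H$. Also, $\tau_\Delta$ preserves compatibility with $H$
whenever $\Delta$ is disjoint from $H$.

\begin{lemma}\label{lem:compatible}
Let $\La$ be a clean bigon and $H$ a small face not contained in it. If
$H\cap\La$ is empty or connected, then $z(\La)$ is compatible with $H$.
\end{lemma}

\begin{proof}
We may assume that $H\cap\La$ is a corner, or an edge in a side $b$. By
\eqref{eq:shrink}, we may flip shrinking triangles disjoint from $H$. First
make $\La$ thin, using a side whose open part misses $H$. Then flip corner
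triangles disjoint from $H$ for as long as possible. Let $t$ be the number of
remaining chords. It suffices to find a clean lune $\La'$, disjoint from $H$,
with $z(\La')=z(\La)$.

If $H\cap\La$ is a corner, then $t=0$, since the other corner can always be
used. If it is an edge and $t>0$, then it meets both corner triangles. Hence
$t\le2$, and for $t=2$ it is the middle edge of $b$.

For $t=0$, Lemma~\ref{lem:shield} applies to $Q=\La\cup H$. It also applies for
$t=1$, with $(c,e)=(4,6)$ or $(5,7)$. In both cases we obtain $\La'$ disjoint
from $\La\cup H$, and $z(\La')=z(\La)$.

For $t=2$, let $w$ be a corner of $\La$, and let $Q$ be the union of $H$ and the
two faces of $\La$ not containing $w$. Then $(c,e)=(5,7)$ or $(6,8)$. A clean
lune $\La'$ disjoint from $Q$ meets $\La$ at most in $w$, and $z(\La')=z(\La)$
by Lemma~\ref{lem:corner}.
\end{proof}

\begin{corollary}\label{cor:grow}
Let $\La$ be a clean bigon and $H$ a triangle not contained in it. Suppose that
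$H\cap\La$ is a corner, or an edge in an open side such that the chords at its
two ends do not cross. Then flipping $H$ turns $\La$ into a clean bigon $\La^+$,
which has the additional face $H^*$, and $z(\La)=\tau_Hz(\La^+)$.
\end{corollary}

\begin{proof}
A regular neighbourhood of $\La\cup H$ is a disc. In the first case the flip
adds a chord next to the corner, and in the second it adds a crossing of the
two chords. So $\La^+$ is a clean bigon, and $H^*$ is a shrinking triangle whose
flip restores $\La$. By Lemma~\ref{lem:compatible} and \eqref{eq:shrink},
$z(\La)=\tau_H\tau_{H^*}z(\La)=\tau_Hz(\La^+)$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $\La$ be a clean bigon and $\La'$ a clean lune. If $\La\cap\La'$ is
contained in an open side of $\La$, then $z(\La)=z(\La')$.
\end{lemma}

\begin{proof}
Let $b$ be that side and $a$ the other. The hypothesis says that the lunes have
no common face and that $\La'$ misses the closed side $a$. We induct on the size
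of $\La'$. Side triangles on $a$ are disjoint from $\La'$, so by
\eqref{eq:away} and \eqref{eq:shrink} we may assume that $\La$ is thin.

A small face in $\La'$ misses the corners of $\La$. By Lemma~\ref{lem:contact},
it is disjoint from $\La$ or meets it in a single edge of the open side $b$. So
Lemma~\ref{lem:compatible} applies if $\La'$ is a sink. Otherwise, let $\Delta$
be a shrinking triangle of $\La'$. Put $\La_1=\La$ if $\Delta$ is disjoint from
$\La$. If not, put $\La_1=\La^+$ as in Corollary~\ref{cor:grow}, which applies
because $\La$ is thin. Then
\[
z(\La)=\tau_\Delta z(\La_1),
\qquad
z(\La')=\tau_\Delta z(\La'^{\Delta}).
\]
The lunes $\La_1$ and $\La'^\Delta$ have no common face. The second still misses
$a$, since the flip takes place away from $a$. They have the same value by
induction.
\end{proof}

\begin{proposition}\label{prop:sink}
For every clean lune $\La$ and every sink $H$ of $D$, we have $z(\La)=\eps_H$.
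\end{proposition}

\begin{proof}
If $\La$ is a sink, use Lemma~\ref{lem:shield}. Otherwise $H\not\subset\La$, by
Lemma~\ref{lem:shrink}(i). If $H\cap\La$ is empty or connected, use
Lemma~\ref{lem:compatible}. If it has several components, take $\La'$ from
Lemma~\ref{lem:contact}. In case (a), $z(\La)=z(\La')=\eps_H$ by
Lemma~\ref{lem:side} and \eqref{eq:away}. In case (b),
$z(\La)=\eps_{\La'}=\eps_H$ by Lemmas~\ref{lem:compatible}
and~\ref{lem:shield}.
\end{proof}

\begin{lemma}\label{lem:interior}
Equation~\eqref{eq:shrink} also holds for interior triangles. It therefore
holds for every triangle contained in a clean bigon.
\end{lemma}

\begin{proof}
We claim that $z(\La)=z(\La')$ whenever $\La'$ is as in
Lemma~\ref{lem:partner}. An interior triangle $\Delta$ is disjoint from such a
lune $\La'$, and flipping it does not affect $\La\cap\La'$. The claim, applied in
$D$ and in $D^\Delta$, then gives
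\[
z(\La)=z(\La')=\tau_\Delta z(\La')=\tau_\Delta z(\La^\Delta).
\]

Cases (a) and (b) of the claim are Lemmas~\ref{lem:side} and~\ref{lem:corner}.
In case (c), let $v$ be a corner of $\La$ at which $\La\cap\La'$ ends. Make each
bigon thin, using its side that does not contain $\La\cap\La'$. These flips are
disjoint from the other bigon, so we may assume that both are thin. If $\La'$
is now a sink, use Proposition~\ref{prop:sink}.

Otherwise both bigons have corner triangles at $v$, say $\Theta\subset\La$ and
$\Theta'\subset\La'$. These meet exactly in the first edge of $\La\cap\La'$. So
$M=\Theta\cup\Theta'$ is a clean bigon with that edge as its only chord, and
$\Theta,\Theta'$ are its corner triangles. Since $M^\Theta$ is a sink,
Proposition~\ref{prop:sink} gives
\[
z(\La)=\tau_\Theta z(\La^\Theta)=\tau_\Theta z(M^\Theta)=z(M).
\]
The same argument with $\Theta'$ gives $z(\La')=z(M)$.
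\end{proof}

\begin{lemma}\label{lem:almost}
Let $\La,\La'$ be clean bigons. If at most one face of $\La'$ is not contained
in $\La$, then $z(\La)=z(\La')$.
\end{lemma}

\begin{proof}
We induct on the size of $\La'$. For a sink, use Proposition~\ref{prop:sink}.
Otherwise $\La'$ has at least two shrinking triangles, so one of them, $\Delta$,
lies in $\La$. By Lemma~\ref{lem:interior},
$z(\La)=\tau_\Delta z(\La^\Delta)$ and $z(\La')=\tau_\Delta z(\La'^\Delta)$. The
pair $\La^\Delta,\La'^\Delta$ satisfies the same hypothesis, by
Lemma~\ref{lem:shrink}(iii).
\end{proof}

\subsection{Transport through an arbitrary flip}

\begin{proposition}\label{prop:transport}
For every clean lune $\La$ and every triangle $H$ of $D$, there is a clean lune
$\La_1$ of $D^H$ such that $z(\La)=\tau_Hz(\La_1)$.
\end{proposition}

\begin{proof}
If $H$ is disjoint from $\La$, this is \eqref{eq:away}. More generally, we may
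replace $\La$ by any clean lune with the same value. If $\La$ is a sink that
meets $H$, replace it by a clean lune disjoint from $\La\cup H$, using
Lemma~\ref{lem:shield}. This settles all sinks.

Now let $\La$ be a clean bigon with at least one chord. If $H\subset\La$, use
Lemma~\ref{lem:interior}. If $H\not\subset\La$ and $H\cap\La$ has several
components, take $\La'$ from Lemma~\ref{lem:contact}. It has the same value as
$\La$, by Lemma~\ref{lem:side} or Proposition~\ref{prop:sink}. It is disjoint
from $H$ or is a sink, so it has already been treated.

We are left with the case where $H\cap\La$ is a corner or an edge.
Corollary~\ref{cor:grow} covers all but the two situations in
Figure~\ref{fig:switch}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The edge lies in an open side, and the chords at its ends cross. Let
$T\subset\La$ be the polygon bounded by this edge and these two chords.
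\item The edge joins a corner $v$ to the end of a chord. Let $T\subset\La$ be
the polygon cut off by this chord that contains $v$.
\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.72,line width=.6pt]
\draw[domain=-.5:6.5,smooth] plot (\x,{.15*\x*(6-\x)});
\draw[domain=-.5:6.5,smooth] plot (\x,{-.15*\x*(6-\x)});
\draw[domain=-1.2:2.8,smooth,variable=\t] plot ({3+.45*\t*(2.5-\t)},\t);
\draw[domain=-1.2:2.8,smooth,variable=\t] plot ({3-.45*\t*(2.5-\t)},\t);
\node at (3,1.78) {$H$};
\node at (3,.8) {$T$};
\node at (3,-2) {(1)};
\begin{scope}[xshift=9.5cm]
\draw[domain=-1.35:6.5,smooth] plot (\x,{.15*\x*(6-\x)});
\draw[domain=-.5:6.5,smooth] plot (\x,{-.15*\x*(6-\x)});
\draw plot[smooth] coordinates
  {(2.3,1.7) (1.9,.4) (1.1,-.85) (0,-1.2) (-1.5,-1.05)};
\node at (0,-.7) {$H$};
\node at (1.1,.1) {$T$};
\node at (0,.5) {$v$};
\node at (3,-2) {(2)};
\end{scope}
\end{tikzpicture}
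\caption{The two cases in which $\La$ is replaced by the bigon $T\cup H$.}
\label{fig:switch}
\end{figure}

In both situations $T$ has three sides, one of which is the edge $H\cap\La$.
Any other chord that enters $T$ joins its other two sides. Hence
$\La'=T\cup H$ is a clean bigon, the edge $H\cap\La$ is one of its chords, and
$H$ is one of its corner triangles. By Lemma~\ref{lem:almost} and
\eqref{eq:shrink},
\[
z(\La)=z(\La')=\tau_Hz(\La'^H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\La$ be a clean lune of $D$, and let $\pi=(\Delta_1,\dots,\Delta_s,H)$ be
any path from $D$. Applying Proposition~\ref{prop:transport} at each flip gives
a clean lune $\La_s$ in the last shadow with
\[
z(\La)=\tau_{\Delta_1}\cdots\tau_{\Delta_s}z(\La_s).
\]
By Proposition~\ref{prop:sink}, $z(\La_s)=\eps_H$, so $z_\pi=z(\La)$. Thus all
paths from $D$ have the same value. The set of paths is invariant under isotopy,
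so this common value extends $Z$ to a linear map on $V_n$.

Let $\langle r,B\rangle$ be an instance of degree $n$. By \eqref{eq:N}, the
diagram $B$ has $n-\deg r>\binom{m(r)}2$ crossings, so it contains a clean lune.
A sweep reduces $B$ to a linear combination $B'$ of diagrams with fewer
crossings. For every term $T$ of $r$,
\[
Z\langle T,B\rangle=Z\langle T,B'\rangle.
\]
This holds by the definition of the extension if $T$ has $\deg r$ crossings, and
by $(n-1)$-consistency otherwise. Hence
$Z\langle r,B\rangle=Z\langle r,B'\rangle=0$, and $\R$ is $n$-consistent. The
successive extensions define a partition function on $V$.
\end{proof}

\begin{remark}
The proof uses only that labellings are local data. It applies without change
to unshaded, oriented, or coloured diagrams, provided that an empty circle has a
scalar value that does not depend on which of its sides is empty.
\end{remark}

\begin{remark}
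Connected shaded shadows are the medial graphs of connected plane graphs, and
crossings correspond to edges. The relations \eqref{eq:rule} become reductions
of loops, pendant edges, and series and parallel pairs, together with
$\Delta$--$Y$ and $Y$--$\Delta$ transformations. So a linear recursion of this
kind defines an invariant of all edge-labelled graphs embedded in the sphere
once it does so for those with at most twelve edges.
\end{remark}

% ============================================================
\section{Consistency equations and reconstruction}\label{sec:equations}

\subsection{The polynomial system}

Let $\R$ and $N$ satisfy \eqref{eq:N}, with $N\ge12$. For every connected closed
diagram $x$ with a crossing, choose one sweep, and let $x'$ be the resulting
linear combination of diagrams with fewer crossings. Define a linear map
$\ev:V\to\Bbbk$ recursively. Put $\ev(\varnothing)=1$ and $\ev(x)=\ev(x')$, give
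a circle the value $\delta$, and multiply the values of the connected
components, each taken with its induced shading.

A \emph{test} is an instance $\langle r,B\rangle$ of degree at most $N$ such
that every connected component of $B$ reaches the boundary of its disc.

\begin{theorem}\label{thm:tests}
The theory $\R$ is consistent if and only if
\begin{equation}\label{eq:tests}
\ev\langle r,B\rangle=0\qquad\text{for every test }\langle r,B\rangle.
\end{equation}
In this case $\ev$ is its partition function.
\end{theorem}

\begin{proof}
Suppose that $Z$ is a partition function. An innermost component of a closed
diagram lies in a disc disjoint from the other components, and the relations
reduce it to a scalar inside this disc. That scalar is the value of $Z$ on the
component alone. So $Z$ is multiplicative, and $Z=\ev$ by induction on the
number of crossings. This gives \eqref{eq:tests}.

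Conversely, assume \eqref{eq:tests}, and let $\langle r,B\rangle$ be any
instance of degree at most $N$. Let $B_0$ be the union of the components of $B$
that reach the boundary. Then $\ev\langle r,B\rangle$ is the product of
$\ev\langle r,B_0\rangle=0$ and the values of the other components. So $\R$ is
$N$-consistent, and Theorem~\ref{thm:main} applies.
\end{proof}

Call $\R$ \emph{standard} if $L$ is finite, $\R$ consists of exactly one
relation \eqref{eq:rule} for each labelled small face, and the diagrams in
$x^{\lw}$ have no lunes. The last condition loses nothing, since lunes in lower
terms can be removed by the relations for sinks. For $|L|=\ell$, a standard
theory is specified by $\delta$ and $O(\ell^6)$ coefficients.

\begin{corollary}\label{cor:complexity}
For standard theories with $\ell$ labels and $N=12$, the system
\eqref{eq:tests} consists of $O(\ell^{12})$ polynomial equations over
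$\mathbb Z$ in $\delta$ and the coefficients. Their degrees are bounded
independently of $\ell$. For given coefficients, the system can be checked with
$O(\ell^{15})$ ring operations and zero tests.
\end{corollary}

\begin{proof}
There are finitely many connected closed shadows with at most twelve crossings,
and finitely many shadows underlying tests. Each has $O(\ell^{12})$ labellings.
The number of relations applied along a branch of the recursion is bounded by an
absolute constant, and so is the number of circles created. This bounds the
degrees.

Choose one sweep for each connected shadow, and tabulate $\ev$ in order of
increasing crossing number. Where several labellings give isotopic diagrams,
use one representative. Each move of a sweep costs $O(\ell^3)$ operations per
labelling, and so does each test.
\end{proof}

\subsection{Reconstruction}

Let $\Bbbk$ be a field. By a \emph{YBR planar algebra} we mean a spherical
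shaded planar algebra $P$ with nonzero circle value and
$\dim P_{0,\pm}=\dim P_{1,\pm}=1$, generated by a finite-dimensional $2$-box
space, in which every triangle of $2$-boxes, of either shading, is a linear
combination of flipped triangles and diagrams with at most two $2$-boxes. This
is the notion of \cite{LiuYBR} without positivity. There the lower terms are
written as triangles with Temperley--Lieb labels. We call $P$
\emph{nondegenerate} if every nonzero element has a nonzero closure.

\begin{theorem}\label{thm:reconstruction}
Let $\R$ be a standard theory over a field, with $\delta\ne0$, that satisfies
\eqref{eq:tests} for $N=12$. Then there is a nondegenerate YBR planar algebra
$P(\R)$ that is generated by elements indexed by $L$ and satisfies $\R$. It is
unique up to an isomorphism preserving these elements. Every nondegenerate YBR
planar algebra with $\dim P_{2,+}=|L|$ is of this form.
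\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tests}, $\ev$ is a partition function. The linear
combinations of diagrams whose closures all have value zero form a planar ideal,
which contains $\R$. Following \cite[Section~1]{JonesPA}, let $P(\R)$ be the
quotient by this ideal. It is spherical and nondegenerate. Each box space is
spanned by diagrams without lunes, and there are finitely many of these by
Lemma~\ref{lem:lunes}(i). In particular, the $0$-box and $1$-box spaces are
spanned by the empty diagram and by a single string. These are nonzero because
$\ev(\varnothing)=1$ and $\delta\ne0$. The $2$-box spaces are spanned by
labelled crossings and Temperley--Lieb diagrams, so \eqref{eq:rule} shows that
$P(\R)$ is a YBR planar algebra.

Any nondegenerate YBR planar algebra that is generated by $L$ and satisfies
$\R$ has the partition function $\ev$. It is therefore the quotient by the same
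ideal. Finally, let $P$ be a nondegenerate YBR planar algebra, and let $L$ be a
basis of $P_{2,+}$. Expanding the labelled small faces in $P$ gives a standard
theory $\R$. It is consistent because $P$ has a partition function, and
$P\cong P(\R)$ by uniqueness.
\end{proof}

\begin{remark}
The dimension of $P(\R)_{m,\pm}$ is the rank of the closure pairing on $m$-box
diagrams without lunes. The requirement that $L$ be a basis of $P(\R)_{2,+}$ is
a rank condition on this matrix for $m=2$. The nondegenerate YBR planar algebras
with a $2$-box space of given dimension are thus parametrized, with
repetitions, by an explicit constructible set.
\end{remark}

% ============================================================
\section{Sharpness of the crossing bound}\label{sec:sharp}

We first construct rules for strands of four colours, and then encode the
colours in $2$-box labels. The rules use a $2$-cochain on the boundary of a
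tetrahedron that is not a coboundary, but becomes one when an edge and its two
faces are removed.

\subsection{Rules for four colours}

Let $G$ be the Klein four-group, with its elements numbered $1,2,3,4$. For
distinct $i,j,h\in G$, let $f(i,j,h)$ be the sign of the permutation
$(i,j,h,l)$, where $l$ is the remaining element. Put $f(i,j,h)=0$ if two
arguments coincide. Then $f$ is alternating. It is invariant under translations
of $G$, since these are even permutations.

A \emph{coloured shadow} is a shaded shadow, possibly with empty circles, with
an element of $G$ on each strand. Let $\varphi$ be an alternating function of
three colours, and let $\Delta$ be a triangle whose sides have the colours
$i,j,h$ in clockwise order. Put $\varphi(\Delta)=\varphi(i,j,h)$ if $\Delta$ is
shaded, and $\varphi(\Delta)=-\varphi(i,j,h)$ otherwise. A flip preserves the
cyclic order of the colours and reverses the shading of the triangle. Hence
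$\varphi(\Delta^*)=-\varphi(\Delta)$.

The \emph{coloured rules} erase an empty circle, straighten a monogon face, and
pull apart the sides of a bigon face, each with coefficient $1$. For a triangle
the rule is
\begin{equation}\label{eq:colour}
D=4^{f(\Delta)}D^\Delta.
\end{equation}

For an antisymmetric function $g:G\times G\to\mathbb Z$, put
$dg(i,j,h)=g(i,j)+g(j,h)+g(h,i)$. At a crossing $x$, order the colours as
$(i_x,j_x)$ so that turning the first strand counterclockwise to the second
sweeps the shaded quadrants. Let $J_g(D)=\sum_xg(i_x,j_x)$. The corners of a
sink contribute $0$ to this sum, and the corners of a triangle $\Delta$
contribute $dg(\Delta)$. Thus the first three rules preserve $J_g$, and
\begin{equation}\label{eq:J}
J_g(D)-J_g(D^\Delta)=2\,dg(\Delta).
\end{equation}

\begin{lemma}\label{lem:eleven}
There is a positive rational-valued function $Y$ on closed coloured shadows with
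at most eleven crossings that respects the coloured rules and has
$Y(\varnothing)=1$.
\end{lemma}

\begin{proof}
On the sphere, the number of crossings between two distinct colours is even.
There are six pairs of colours, so a shadow with at most eleven crossings has
two colours $p,p'$ that do not cross. Let $q,q'$ be the other two. Put
\[
g(p,q)=f(p,q,q'),\qquad g(p',q)=f(p',q,q'),
\]
extend by antisymmetry, and let $g$ vanish on all other pairs. Then $dg=f$ on
every triple that does not contain both $p$ and $p'$. The class of shadows in
which $p$ and $p'$ do not cross is closed under the rules. By \eqref{eq:J}, the
function $2^{J_g}$ respects the rules on this class.

Two functions obtained in this way agree on every shadow where both are defined.
Indeed, sweeps reduce such a shadow to $\varnothing$ within both classes.
Together these functions define $Y$.
\end{proof}

\begin{lemma}\label{lem:cycle}
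There is a closed coloured shadow $D_0$ with twelve crossings and a sequence of
eight flips from $D_0$ to itself along which $\sum f(\Delta)=\pm8$.
\end{lemma}

\begin{proof}
Take four lines in general position, coloured $1,2,3,4$, such that line $4$
misses the triangle formed by the other three. Glue a large disc containing all
six crossings to its mirror image, and choose a shading. This is $D_0$. In the
first disc, flip the triangle with colours $1,2,3$, move line $4$ across its
three corners, flip it back, and move line $4$ back. These are the eight flips.

Let $g$ be antisymmetric, with $g(1,2)=g(2,3)=g(3,1)=-1$ and $g(i,4)=0$. Then
$\varphi=f-dg$ vanishes on triples containing $4$, and $\varphi(1,2,3)=4$. By
\eqref{eq:J}, $\sum dg(\Delta)=0$ along a closed sequence of flips. So
$\sum f(\Delta)=\sum\varphi(\Delta)$, and only the two flips with colours
$1,2,3$ contribute. Between these two flips the shading of the triangle is
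reversed twice, once by the first flip and once by the passage of line $4$. The
two contributions are therefore equal, and the sum is $\pm8$.
\end{proof}

\subsection{A theory that first fails at twelve crossings}

\begin{theorem}\label{thm:sharp}
There is a Yang--Baxter skein theory over $\mathbb Q$, with $|L|=12$ and with
$\deg r\le3$ and $m(r)\le3$ for every relation $r$, that is $11$-consistent but
not $12$-consistent.
\end{theorem}

\begin{proof}
A label is a pair $(\beta,\gamma)$, where $\gamma\in G$ and $\beta$ is a genuine
crossing, the smoothing that joins the shaded quadrants, or the smoothing that
joins the unshaded quadrants. For a diagram $x$, replace each labelled crossing
by its picture $\beta$. Let $\Phi(x)$ be the sum of all colourings of the
resulting shadow such that, at each of these places, the product in $G$ of the
two colours is $\gamma$. The map $\Phi$ commutes with gluing, where mismatched
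colours give zero, and its values are invariant under translation of all
colours. Put $\delta=4$. We impose three kinds of relations.

First, a labelled crossing does not depend on its distinguished quadrant.

Second, let $x$ be a triangle whose three labels are genuine crossings. If
$\Phi(x)=0$, impose $x=0$. Otherwise the labels determine the three colours up
to translation, so $f(\Delta)$ is defined. Impose $x=4^{f(\Delta)}x^*$, where
$x^*$ is the flipped triangle with the same label for each pair of strands.

Third, let $x$ be any other labelled small face, with $m$ corners. The shadow
underlying $\Phi(x)$ has at most two crossings. The first three coloured rules
reduce it to a shadow $S$ without lunes, which has $m$ strands and $c\le m-1$
crossings. They reduce $\Phi(x)$ to a linear combination of sums over
$G$-orbits of colourings of $S$. Each orbit sum equals $\Phi(y)$ for a diagram
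$y$ with $m-1$ labelled crossings. To obtain $y$, keep the $c$ crossings of $S$,
and join its $m-c$ components by $m-c-1$ smoothing labels between neighbouring
strands. The elements $\gamma$ then specify the colouring up to translation.
Impose that $x$ equals the corresponding combination of the diagrams $y$.

These relations form a Yang--Baxter skein theory. Under $\Phi$, every instance
of degree at most eleven follows from the coloured rules on shadows with at most
eleven crossings. So $Y\circ\Phi$, with $Y$ from Lemma~\ref{lem:eleven} extended
linearly, witnesses $11$-consistency.

Suppose that $Z$ witnesses $12$-consistency. By uniqueness, $Z=Y\circ\Phi$ on
$V_{11}$. Label each crossing of $D_0$ as a genuine crossing, with the product
of its two colours, and call this diagram $x_0$. A sweep reduces $x_0$ to a power
of $4$ times an element of $V_{11}$ whose image under $\Phi$ is a nonempty sum of
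coloured shadows. Since $Y$ is positive, $Z(x_0)>0$. But Lemma~\ref{lem:cycle}
gives $Z(x_0)=4^{\pm8}Z(x_0)$, a contradiction.
\end{proof}

% ============================================================
\end{document}
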